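\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bT}{\mathbf{T}}
\let\phi=\varphi

\begin{document}

\title[]{Equal degrees over a normal subgroup and a conjecture of Humphreys and Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

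\begin{abstract}
We disprove the conjecture that $G/N$ is solvable whenever the irreducible characters of a finite group $G$ lying over a $G$-invariant character of a normal subgroup $N$ all have the same degree. In fact, every finite group occurs as a quotient of such a group $G/N$. We also prove that part of the conjecture survives: $G/N$ has no quasi-simple subnormal subgroups. The first result comes from a count modulo $p$, and the second from a reduction to simple groups.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $N$ be a normal subgroup of a finite group $G$ and let $\theta\in\Irr(N)$ be $G$-invariant. A basic problem in Clifford theory is to decide what the set $\Irr(G|\theta)$ of irreducible characters lying over $\theta$ reveals about $G/N$. The best known answer is the theorem of Howlett and Isaacs \cite{HI82}, conjectured by Iwahori and Matsumoto \cite{IM64}: if $\Irr(G|\theta)$ consists of a single character, then $G/N$ is solvable. The following generalization goes back to the work of Higgs \cite{Hig88} on projective characters, and is also associated with the name of J.~F.~Humphreys. It is Conjecture 11.1 in Navarro's list of problems \cite{N10}.

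\begin{conj}
Let $N\trianglelefteq G$ and let $\theta\in\Irr(N)$ be $G$-invariant. If all the characters in $\Irr(G|\theta)$ have the same degree, then $G/N$ is solvable.
\end{conj}

Higgs \cite{Hig88} obtained solvability when $|\Irr(G|\theta)|=2$, and also when the ratios $\chi(1)/\theta(1)$ are powers of a fixed prime. Navarro and Rizo \cite{NR17} obtained it when the characters in $\Irr(G|\theta)$ are conjugate under automorphisms of $G$ stabilizing $N$. To our knowledge the general case has remained open. Our first result shows that the conjecture is false, and that its hypothesis places no restriction on the composition factors of $G/N$.

\begin{thmA}
Let $H$ be any finite group. There exist a finite group $G$, a central subgroup $Z$ of $G$ and $\lambda\in\Irr(Z)$ such that the following hold.
\begin{enumerate}
\item[{\rm (i)}] $G$ has an abelian normal subgroup $A\supseteq Z$ with $G/A\cong H$.
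\item[{\rm (ii)}] Every $\chi\in\Irr(G|\lambda)$ has degree $|H|$.
\end{enumerate}
If $H$ is perfect, then $G$ can be chosen to be perfect.
\end{thmA}

For instance, in the regular wreath product $C_{30}\wr\fA_5$, every irreducible character lying over a faithful character of the centre has degree $60$. More generally, the conjecture fails with $\chi(1)/\theta(1)=d$ for every $d$ that is the order of a non-solvable group.

In these examples the non-abelian composition factors sit above an abelian normal subgroup. Our second result says that they can never sit at the bottom. Recall that a \emph{component} of a finite group is a quasi-simple subnormal subgroup.

\begin{thmB}
Let $N\trianglelefteq G$ and let $\theta\in\Irr(N)$ be $G$-invariant. If all the characters in $\Irr(G|\theta)$ have the same degree, then $G/N$ has no components. In particular, the Fitting subgroup $\bF(G/N)$ contains its centralizer in $G/N$.
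\end{thmB}

Thus, when $G/N$ is non-trivial, the hypothesis of the conjecture forces $\bF(G/N)$ to be non-trivial. Nothing can be said about the quotient of $G/N$ by its Fitting subgroup, which may be any finite group (Remark~\ref{rem:fitting}). The proof of Theorem A is elementary, while that of Theorem B uses the classification of finite simple groups.

One step of our argument parallels the work of Giannelli, Law, Long and Vallejo \cite{GLLV} on Sylow branching coefficients. To find a character with a prescribed $p$-part of the degree in a block, they form an integer combination of characters and show, by counting fixed points modulo $p$, that its total multiplicity on a Sylow $p$-subgroup is coprime to $p$. We apply a similar, standard coprimality argument (Lemma~\ref{lem:sylow}) to $\Irr(G|\theta)$ in place of a block. It shows that the $p$-part of a common degree is decided inside a Sylow $p$-subgroup, so the primes can be treated one at a time. For Theorem B we use it, as in \cite{GLLV}, to produce characters whose degrees have small $p$-part. For Theorem A we arrange that the relevant characters of $A$ are labelled by combinations whose total is coprime to $p$, and an orbit count then shows that no element of order $p$ can fix them.

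Theorem A is proved in Section~\ref{sec:examples}. In Section~\ref{sec:reduction} we derive Theorem B from a statement about the covering groups of simple groups, which is established in Section~\ref{sec:simple}.

\section{Non-solvable groups with equal degrees}\label{sec:examples}

\noindent In this section we construct the groups of Theorem A. Our notation for characters is that of \cite{Isa06}. We write $n_p$ for the $p$-part of a positive integer $n$, and $o(\lambda)$ for the order of a linear character $\lambda$.

\subsection{Sylow branching coefficients over a central character}
The following is the counterpart for $\Irr(G|\lambda)$ of \cite[Theorem B]{GLLV}. In this setting the argument is a standard one; compare \cite[Lemma 2.4]{GLLV} and, for groups of central type, \cite{DJ69}.

\begin{lem}\label{lem:sylow}
Let $Z\le\bZ(G)$, let $\lambda\in\Irr(Z)$ and let $P/Z$ be a Sylow $p$-subgroup of $G/Z$. Let $\tau\in\Irr(P|\lambda)$ have the smallest possible degree.
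\begin{enumerate}
\item[{\rm (i)}] $\tau(1)$ divides $\chi(1)$ for every $\chi\in\Irr(G|\lambda)$.
\item[{\rm (ii)}] Some $\chi\in\Irr(G|\lambda)$ satisfies $\chi(1)_p=\tau(1)$ and $p\nmid[\chi_P,\tau]$.
\item[{\rm (iii)}] If $p\nmid o(\lambda)$, then some $\chi\in\Irr(G|\lambda)$ has degree coprime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The degrees of the characters in $\Irr(P|\lambda)$ divide $|P:Z|$. They are therefore powers of $p$, and hence multiples of $\tau(1)$. This gives (i). Computing the degree of $\tau^G$, we find that
\[ |G:P|=\sum_{\chi\in\Irr(G|\lambda)}[\chi_P,\tau]\cdot\frac{\chi(1)}{\tau(1)}. \]
This is a sum of integers whose total is coprime to $p$, so one of its terms is coprime to $p$. This gives (ii). Finally, $P$ is the direct product of its Sylow $p$-subgroup and the $p$-complement of $Z$. If $p\nmid o(\lambda)$, then $\lambda$ extends to $P$, and so $\tau(1)=1$.
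\end{proof}

If all the characters in $\Irr(G|\lambda)$ have degree $d$, then $d_p=\tau(1)$. To reach $d=|H|$, we will therefore make a Sylow $p$-subgroup of $H$ act freely on a suitable set of characters of an abelian $p$-group, separately for each prime $p$.

\subsection{The construction}
Our groups are built from wreath products. These were used by Gagola \cite{Gag74} for the related purpose of embedding solvable groups in groups of central type.

\begin{defi}\label{def:G}
Let $H$ be a finite group and let $\pi$ be a finite set of primes containing all the prime divisors of $|H|$. For each $p\in\pi$, choose a non-empty finite $H$-set $\Omega_p$ on which no element of order $p$ has a fixed point. Let $A_p$ be the additive group of functions $\Omega_p\to\F_p$, with its natural $H$-action, and let $Z_p\le A_p$ be the subgroup of constant functions. We set
\[ A=\prod_{p\in\pi}A_p,\qquad Z=\prod_{p\in\pi}Z_p,\qquad G=A\rtimes H. \]
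Fix a primitive complex $p$th root of unity $\zeta_p$. Let $\lambda_p\in\Irr(Z_p)$ send the constant function $c$ to $\zeta_p^{\,c}$, and let $\lambda=\prod_{p\in\pi}\lambda_p\in\Irr(Z)$.
\end{defi}

One can always take $\Omega_p$ to be the regular $H$-set. Note that $Z$ is central in $G$, so $\lambda$ is $G$-invariant. For $f\in A_p$ we define
\[ \mu_f(x)=\zeta_p^{\,\sum_{\omega}f(\omega)x(\omega)}\quad(x\in A_p),\qquad\quad \Sigma(f)=\sum_{\omega\in\Omega_p}f(\omega)\in\F_p. \]
The map $f\mapsto\mu_f$ is an $H$-equivariant bijection from $A_p$ to $\Irr(A_p)$, and $\mu_f$ lies over $\lambda_p$ if and only if $\Sigma(f)=1$.

\begin{thm}\label{thm:free}
In the situation of Definition~\ref{def:G}, every $\mu\in\Irr(A|\lambda)$ has inertia group $A$ in $G$. Consequently, every $\chi\in\Irr(G|\lambda)$ has degree $|H|$.
\end{thm}

\begin{proof}
Suppose that the inertia group of $\mu$ is larger than $A$. Then $\mu$ is fixed by some $h\in H$ of prime order $p$, and $p\in\pi$. Write $\mu_{A_p}=\mu_f$, so that $\Sigma(f)=1$ and $f$ is fixed by $h$. Every orbit of $\langle h\rangle$ on $\Omega_p$ has length $p$, and $f$ is constant on each orbit. Hence $\Sigma(f)=0$, a contradiction.

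Any $\chi\in\Irr(G|\lambda)$ lies over some $\mu\in\Irr(A|\lambda)$. By the Clifford correspondence \cite[Theorem 6.11]{Isa06} we have $\chi=\mu^G$, and so $\chi(1)=|G:A|=|H|$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Parts (i) and (ii) follow from Theorem~\ref{thm:free}. For the last assertion, let $H\ne1$ be perfect. Take $\pi$ to be the set of prime divisors of $|H|$, and take every $\Omega_p$ to be regular. Let $I_p=\{f\in A_p:\Sigma(f)=0\}$. This is the augmentation ideal of $\F_pH$, and it contains $Z_p$ because $p$ divides $|H|$. Set $I=\prod_p I_p$ and $G_0=I\rtimes H$. Since $I_p/[I_p,H]\cong (H/H')\otimes\F_p=0$, the group $G_0$ is perfect.

As before, it is enough to show that no $h\in H$ of prime order $p$ fixes a character in $\Irr(I_p|\lambda_p)$. Such a character is the restriction of some $\mu_f$ with $\Sigma(f)=1$. Two characters $\mu_f$ and $\mu_{f'}$ agree on $I_p$ exactly when $f-f'$ is constant. So if $h$ fixes the restriction of $\mu_f$, then there is $c\in\F_p$ with $f(h\omega)=f(\omega)+c$ for all $\omega$. Each orbit of $\langle h\rangle$ then contributes $\binom p2c$ to $\Sigma(f)$, whence
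\[ \Sigma(f)=\frac{|H|}{p}\binom p2c. \]
This is zero if $p$ is odd. It is also zero if $p=2$, because a group of twice odd order has a subgroup of index $2$, and so $4$ divides $|H|$. This contradicts $\Sigma(f)=1$. Thus $G_0$, $I$, $Z$ and $\lambda$ have the required properties.
\end{proof}

\begin{ex}
Let $H=\fA_5$ and $\pi=\{2,3,5\}$. With regular $H$-sets we obtain the group $C_{30}\wr\fA_5$ of the introduction. For a smaller example, let $\Omega_2$, $\Omega_3$ and $\Omega_5$ be the sets of cosets of $C_5$, of a dihedral subgroup of order $10$, and of $\fA_4$. Then
\[ G=(C_2^{12}\times C_3^{6}\times C_5^{5})\rtimes\fA_5. \]
The $2^{11}\cdot3^5\cdot5^4$ characters in $\Irr(A|\lambda)$ fall into orbits of length $60$. Hence $\Irr(G|\lambda)$ consists of $2^9\cdot3^4\cdot5^3$ characters, each of degree $60$.\hfill$\lozenge$
\end{ex}

\begin{rem}\label{rem:fitting}
Suppose that $|\pi|\ge2$ and that every $\Omega_p$ is regular. Then $\bF(G/Z)=A/Z$. Indeed, let $x$ be a $p$-element with $xZ\in\bF(G/Z)$, and pick $q\in\pi\setminus\{p\}$. Then $x$ centralizes both $A_q/Z_q$ and $Z_q$. By coprime action it centralizes $A_q$, and so $x\in A$. Therefore the quotient of $G/Z$ by its Fitting subgroup is the arbitrary group $H$.
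\end{rem}

We do not know whether the degree $\chi(1)/\theta(1)$ in a counterexample to the conjecture must always be the order of a non-solvable group.

\section{A reduction to simple groups}\label{sec:reduction}

\noindent We now turn to Theorem B. Let $S$ be a finite non-abelian simple group and let $\hat S$ be its universal covering group. The group $\Out(S)$ acts on $\bZ(\hat S)$, and for $\nu\in\Irr(\bZ(\hat S))$ we denote the stabilizer of $\nu$ by $\Out(S)_\nu$. The information that we need about simple groups is contained in the next statement, whose proof is given in Section~\ref{sec:simple}.

\begin{thm}\label{thm:simple}
Let $S$ be a finite non-abelian simple group, let $\nu\in\Irr(\bZ(\hat S))$ and let $a=|\Out(S)_\nu|$. Suppose that $\phi(1)$ divides $a\,\psi(1)$ for all $\phi,\psi\in\Irr(\hat S|\nu)$. Then $S\cong\fA_6$ and $o(\nu)=6$.
\end{thm}

We will use the following familiar fact several times.

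\begin{lem}\label{lem:commute}
Let $Z\le\bZ(G)$, and let $E$ and $Y$ be subgroups of $G$ containing $Z$. If $E/Z$ is perfect and $[Y,E]\le Z$, then $[Y,E]=1$.
\end{lem}

\begin{proof}
For $y\in Y$, the map $e\mapsto[y,e]$ induces a homomorphism from the perfect group $E/Z$ to the abelian group $Z$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $G/N$ has a component. By \cite[Theorem 11.28]{Isa06} we may assume that $N=Z$ is central, and we write $\lambda$ for $\theta$.

\smallskip
\noindent\textbf{Step 1.} \emph{We may assume that $G/Z$ has a non-abelian minimal normal subgroup.}

Let $E/Z$ be the product of the components of $G/Z$, and let $Y/Z$ be its centre. By Lemma~\ref{lem:commute}, $Y$ is central in $E$. Choose $\mu\in\Irr(Y|\lambda)$ and let $T$ be its inertia group, so that $E\le T$. By the Clifford correspondence, the characters in $\Irr(T|\mu)$ all have the same degree. Moreover, $E/Y$ is a normal subgroup of $T/Y$ and is a non-trivial direct product of non-abelian simple groups. We replace $(G,Z,\lambda)$ by a character triple that is isomorphic to $(T,Y,\mu)$ and whose normal subgroup is central.

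\smallskip

Let $d$ be the common degree of the characters in $\Irr(G|\lambda)$. Let
\[ K/Z=L_1/Z\times\cdots\times L_n/Z \]
be a minimal normal subgroup of $G/Z$, where each $L_i/Z$ is isomorphic to the non-abelian simple group $S$. Put
\[ L=L_1,\qquad U=\bN_G(L),\qquad C=\bC_G(L/Z). \]
Then $|G:U|=n$. By Lemma~\ref{lem:commute}, $K$ is the central product of the $L_i$ over $Z$, and $LC$ is the central product of $L$ and $C$ over $Z$. We write the irreducible characters of these central products over $\lambda$ as products of characters of the factors.

We have $L=L'Z$, and $L'$ is a quotient of $\hat S$. The restriction of $\lambda$ to $L'\cap Z$ inflates to a character $\nu$ of $\bZ(\hat S)$, and we may identify $\Irr(L|\lambda)$ with $\Irr(\hat S|\nu)$. Since $U$ centralizes $Z$, the group $U/LC$ embeds in $\Out(S)_\nu$.

\smallskip
\noindent\textbf{Step 2.} \emph{Let $\phi_1,\phi_2\in\Irr(L|\lambda)$ have different degrees. Then there are divisors $u_1$ and $u_2$ of $|U:LC|$ such that $u_2\phi_2(1)$ divides $u_1\phi_1(1)$. Moreover, if $u_2=1$ then $\phi_2$ is $U$-invariant.}

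Let $K_0=ZL_2\cdots L_n\le C$. The $L_i$ are conjugate in $G$, so there is $\eta\in\Irr(K_0|\lambda)$ whose factor on each of $L_2,\dots,L_n$ has degree $\phi_1(1)$. (If $n=1$, then $\eta=\lambda$.) Choose $\gamma\in\Irr(C)$ lying over $\eta$. For $i=1,2$, choose $\xi_i\in\Irr(U)$ lying over $\phi_i\cdot\gamma\in\Irr(LC)$. By \cite[Corollary 11.29]{Isa06},
\[ \xi_i(1)=u_i\,\phi_i(1)\,\gamma(1), \]
where $u_i$ divides $|U:LC|$. If $u_2=1$, then $\xi_2$ extends $\phi_2\cdot\gamma$, and so $\phi_2$ is $U$-invariant.

The character $\xi_2$ lies over $\phi_2\cdot\eta\in\Irr(K)$. Only the first of the $n$ factors of $\phi_2\cdot\eta$ has degree $\phi_2(1)$, so its inertia group in $G$ is contained in $U$. Hence $\xi_2^G$ is irreducible, and $d=n\,\xi_2(1)$. On the other hand, $\xi_1^G$ is a sum of characters in $\Irr(G|\lambda)$, so $d$ divides $n\,\xi_1(1)$. It follows that $\xi_2(1)$ divides $\xi_1(1)$, as required.

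\smallskip
\noindent\textbf{Step 3.} \emph{The final contradiction.}

By Step 2, the hypothesis of Theorem~\ref{thm:simple} holds. Thus $S\cong\fA_6$ and $o(\nu)=6$. From \cite{ATLAS}, the group $\Out(S)_\nu$ is ${\rm M}_{10}/\fA_6$, of order $2$, and the characters in $\Irr(\hat S|\nu)$ have degrees $6,6,12,12$. Each character of degree $12$ takes different values on the two classes of elements of order $5$. These classes are fused in ${\rm M}_{10}$, so neither character is fixed by $\Out(S)_\nu$.

Apply Step 2 with $\phi_1(1)=6$ and $\phi_2(1)=12$. Since $12u_2$ divides $6u_1$, we get $u_1=2$ and $u_2=1$. The first equality gives $U/LC\cong\Out(S)_\nu$, and the second says that $\phi_2$ is $U$-invariant. This is a contradiction, so $G/N$ has no components.

The Fitting subgroup of $G/N$ now coincides with the generalized Fitting subgroup, and therefore contains its centralizer.
\end{proof}

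\section{Character degrees of covering groups}\label{sec:simple}

\noindent It remains to prove Theorem~\ref{thm:simple}. Throughout this section $S$, $\nu$ and $a$ satisfy its hypothesis. Let $r$ be a prime not dividing $o(\nu)$. By Lemma~\ref{lem:sylow}(iii), some $\psi\in\Irr(\hat S|\nu)$ has degree coprime to $r$. Therefore
\begin{equation}\label{eq:bound}
\phi(1)_r\le a_r\qquad\text{for all }\phi\in\Irr(\hat S|\nu)\text{ and all primes }r\nmid o(\nu).
\end{equation}
For the Schur multipliers and outer automorphism groups of the simple groups, and for the action of the latter on the former, we refer to \cite[Sections 2.5, 6.1 and 6.3]{GLS3} and \cite{ATLAS}.

\subsection{Groups of Lie type}
We say that $S$ is \emph{of Lie type in characteristic $p$} if $S=X/\bZ(X)$ with $X=\bX^F$, where $\bX$ is a simply connected simple algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism. In this case $X$ is the quotient of $\hat S$ by the Sylow $p$-subgroup of $\bZ(\hat S)$; see \cite[Theorem 6.1.4]{GLS3}.

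\begin{lem}\label{lem:lie}
If $S$ is of Lie type in characteristic $p$, then $p$ divides $o(\nu)$.
\end{lem}

\begin{proof}
Suppose not. We may then view $\nu$ as a character of $\bZ(X)$ and work in $X$. If $\nu$ is trivial, then the Steinberg character contradicts \eqref{eq:bound}, because its degree $|S|_p$ is larger than $|\Out(S)|_p$. So $\nu$ is non-trivial. In particular $\bZ(X)\ne1$, and $F$ is a Frobenius map for an $\F_q$-structure on $\bX$, where $q=p^f$.

\smallskip
\noindent\textbf{Case 1:} $X={\rm SL}_2(q)$. Here $q\ge5$ is odd and $a$ divides $2f$. There are characters of both degrees $q+1$ and $q-1$ over $\nu$. Hence $q+1$ divides $2f(q-1)$, and so $(q+1)/2$ divides $2f$. This is impossible, as $(q+1)/2>2f$.

\smallskip
\noindent\textbf{Case 2:} $\bX$ has rank at least $2$. We show that $a_p<q$, and that some character over $\nu$ has degree divisible by $q$. This contradicts \eqref{eq:bound}.

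The diagonal automorphisms form a normal $p'$-subgroup of $\Out(S)$ that centralizes $\bZ(X)$. It has a complement $B$ generated by field and graph automorphisms, so $a_p=|B_\nu|_p$. The order of $B$ is $f$ or $2f$, except that it is $6f$ in untwisted type $D_4$. Thus $|B|_p=f_p$, unless $|B|_p=pf_p$ and one of the following holds.
\begin{itemize}
\item $p=2$. Then $\bZ(X)$ is cyclic of odd order and some element of $B$ inverts it, so the $B$-orbit of $\nu$ has even length.
\item $p=3$ and $X$ is of untwisted type $D_4$. Then the $B$-orbit of $\nu$ has length $3$.
\end{itemize}
In all cases $a_p\le f_p<q$.

Let $\bT$ be an $F$-stable maximal torus in an $F$-stable Borel subgroup of $\bX$, and let $\alpha$ be the highest root. Then $F(\alpha^\vee(t))=\alpha^\vee(t^q)$ for all $t$. As the rank is at least $2$, there is a root $\beta$ with $\langle\beta,\alpha^\vee\rangle=1$. Hence $\alpha^\vee(\F_q^\times)\cap\bZ(X)=1$, and $\nu$ has an extension $\mu\in\Irr(\bT^F)$ that is trivial on $\alpha^\vee(\F_q^\times)$.

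Let $(\bT^*,s)$ be dual to $(\bT,\mu)$, where $s$ is a semisimple element of the dual group $X^*=\bX^{*F}$. By the choice of $\mu$, the root $\alpha^\vee$ of $\bX^*$ takes the value $1$ on $s$. So $\bC^\circ_{\bX^*}(s)$ is not a torus, and the Steinberg character of $\bC^\circ_{\bX^*}(s)^F$ has degree divisible by $q$. Let $\rho$ be an irreducible character of $\bC_{X^*}(s)$ lying over this Steinberg character. By Lusztig's Jordan decomposition \cite[Theorem 13.23 and Remark 13.24]{DM91}, the rational series $\mathcal E(X,s)$ contains a character of degree
\[ |X^*:\bC_{X^*}(s)|_{p'}\cdot\rho(1), \]
which is divisible by $q$. All the characters in $\mathcal E(X,s)$ lie over $\mu_{\bZ(X)}=\nu$, by \cite[Lemma 2.2]{Mal07}.
\end{proof}

\subsection{The remaining groups}
We need two more ingredients. The first is the result of Higgs \cite{Hig88} mentioned in the introduction. It is recorded in the following form in \cite[Section 2]{BTZ}.

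\begin{thm}\label{thm:higgs}
Let $N\trianglelefteq G$ and let $\theta\in\Irr(N)$ be $G$-invariant. If $\chi(1)/\theta(1)$ is a power of a fixed prime for every $\chi\in\Irr(G|\theta)$, then $G/N$ is solvable.
\end{thm}

The second is a bound on the number of characters over $\nu$.

\begin{lem}\label{lem:count}
Let $r$ be a prime not dividing $|\bZ(\hat S)|$, and suppose that $S$ has a self-centralizing subgroup of order $r$. If every character in $\Irr(\hat S|\nu)$ has degree coprime to $r$, then $|\Irr(\hat S|\nu)|\le r$.
\end{lem}

\begin{proof}
Write $Z=\bZ(\hat S)$, and lift the given subgroup to a subgroup $R\le\hat S$ of order $r$. Let $1\ne y\in R$. For $1\ne z\in Z$, the elements $yz$ and $y$ have different orders. Column orthogonality therefore gives
\[ \sum_{\phi\in\Irr(\hat S|\nu)}|\phi(y)|^2
=\frac1{|Z|}\sum_{z\in Z}\overline{\nu(z)}\sum_{\phi\in\Irr(\hat S)}\phi(yz)\overline{\phi(y)}
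=\frac{|\bC_{\hat S}(y)|}{|Z|}=r. \]
Now fix $\phi\in\Irr(\hat S|\nu)$. As $r\nmid\phi(1)$, we have $\phi(y)\ne0$ for all $y\in R$, by \cite[Lemma 2.2]{GLLV}. The product of the numbers $|\phi(y)|^2$ over $1\ne y\in R$ is a Galois-invariant algebraic integer, and so it is at least $1$. By the inequality of arithmetic and geometric means, their sum is at least $r-1$. Summing over $\phi$, we obtain $(r-1)|\Irr(\hat S|\nu)|\le(r-1)r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Lemma~\ref{lem:lie} and the classification, either $S$ is an alternating group, a sporadic group or the Tits group, or $S$ is of Lie type in characteristic $p$ and $p$ divides $o(\nu)$. In the latter case $S$ is one of the finitely many groups with an exceptional Schur multiplier.

In all these cases $o(\nu)$ divides $12$, and $a$ is a power of $2$. Indeed, $\Out(S)$ is a $2$-group unless $S$ is one of
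\[ {\rm L}_3(4),\quad {\rm U}_6(2),\quad {\rm O}_8^+(2),\quad {\rm Sz}(8),\quad {}^2{\rm E}_6(2). \]
For these five groups $\Out(S)$ is a $\{2,3\}$-group and $o(\nu)$ is even, while an element of order $3$ in $\Out(S)$ fixes no non-trivial character of the Sylow $2$-subgroup of $\bZ(\hat S)$.

Suppose that $3\nmid o(\nu)$. By \eqref{eq:bound}, every degree in $\Irr(\hat S|\nu)$ is a power of $2$. This contradicts Theorem~\ref{thm:higgs}.

Hence $3$ divides $o(\nu)$, and $S$ is one of the groups
\begin{gather*}
\fA_6,\ \ \fA_7,\ \ {\rm M}_{22},\ \ {\rm J}_3,\ \ {\rm McL},\ \ {\rm Suz},\ \ {\rm O'N},\ \ {\rm Fi}_{22},\ \ {\rm Fi}_{24}',\\
{\rm L}_3(4),\ \ {\rm U}_4(3),\ \ {\rm U}_6(2),\ \ {\rm O}_7(3),\ \ {\rm G}_2(3),\ \ {}^2{\rm E}_6(2).
\end{gather*}
In each case $a\le2$. Moreover, the largest prime divisor $r$ of $|S|$ is the order of a self-centralizing subgroup of $S$; see \cite{ATLAS}. In the order listed, these primes are
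\[ 5,\ 7,\ 11,\ 19,\ 11,\ 13,\ 31,\ 13,\ 29,\ 7,\ 7,\ 11,\ 13,\ 13,\ 19. \]

Let $u$ be the smallest degree in $\Irr(\hat S|\nu)$. Every degree divides $2u$, and so equals $u$ or $2u$. By \eqref{eq:bound}, $u$ has no prime divisors other than $2$ and $3$. Lemma~\ref{lem:count} now gives
\[ |S|=\sum_{\phi\in\Irr(\hat S|\nu)}\phi(1)^2=u^2w\qquad\text{for some integer } w\le4r. \]
The $\{2,3\}'$-part of $|S|$ is thus a multiple of $r$ that is at most $4r$, and so it equals $r$. The only group in the list with this property is $\fA_6$. Finally, if $o(\nu)=3$, then $\Irr(\hat S|\nu)$ contains characters of degrees $3$ and $15$, which is impossible. Therefore $o(\nu)=6$.
\end{proof}

\end{document}
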